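\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\def\ra{\rightarrow}
\def\Out{\mathrm{Out}}
\def\Isom{\mathrm{Isom}}
\def\Min{\mathrm{Min}}
\def\Hom{\mathrm{Hom}}
\def\rank{\mathrm{rank}\,}
\def\F{\mathbb F}
\def\wt{\widetilde}
\def\NP{Nguy\~{\^e}n Phan}

\begin{document}
\title[Group actions on nonpositively curved manifolds]{Parabolic subgroups and group actions on nonpositively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finite volume manifold of bounded nonpositive curvature without arbitrarily short closed geodesics. We use parabolic abelian subgroups and Poincar\'e duality to show that if $\pi_1M$ is centerless, then $M$ has no homotopically trivial periodic homeomorphisms, and no metric on $M$ has homotopically trivial isometries. We also show that $M$ contains a compact set which cannot be homotoped off itself. This proves a conjecture of Avramidi and \NP{} for these manifolds.
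\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the principle that every symmetry of an aspherical manifold should be visible in its fundamental group. Borel proved this for closed manifolds with centerless fundamental group, and Avramidi \cite{periodic} proved it for finite volume locally symmetric spaces. We show that local symmetry is not needed.

Throughout, $M$ is a complete, connected, finite volume Riemannian $n$-manifold with sectional curvature in $[-1,0]$, \emph{whose closed geodesics have lengths bounded away from zero}. The last condition is automatic if $M$ is locally symmetric or negatively curved. This is the class of manifolds studied in \cite{collapse}. We write $\Gamma=\pi_1M$. A group $G$ of homeomorphisms of a manifold with fundamental group $\Gamma$ determines a homomorphism
\begin{equation}
\rho:G\ra\Out(\Gamma).
\end{equation}

\begin{thm}\label{main}
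Let $N$ be a topological manifold admitting a proper map $N\ra M$ which is a homotopy equivalence, for instance $N=M$.
\begin{enumerate}
\item No nontrivial finite order homeomorphism of the universal cover $\wt N$ commutes with $\Gamma$.
\item Suppose $\Gamma$ has trivial center. Then $\rho$ is injective on every finite group of homeomorphisms of $N$. If $N$ is smooth, then $\rho$ is injective on $\Isom(N,g)$ for every Riemannian metric $g$.
\end{enumerate}
\end{thm}

The statement about isometries, for $M$ locally symmetric and $N$ homeomorphic to $M$, is Theorem 1 of \cite{periodic}. Its proof rests on maximal periodic flats and the rational Tits building, which are not available in our setting. The argument that replaces them also gives the following.

\begin{thm}\label{core}
There is a compact set $C\subset M$ whose inclusion is not homotopic to a map into $M\setminus C$.
\end{thm}

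Avramidi and \NP{} conjectured that every tame, complete, finite volume manifold of bounded nonpositive curvature has a compact subset that cannot be homotoped to leave every compact set (Conjecture 9 in the arXiv version of \cite{examples}). Theorem \ref{core} proves this when there are no arbitrarily short closed geodesics, which is the hypothesis used in \cite{collapse} to guarantee tameness.

Finite volume and nonpositive curvature alone are not enough for either theorem. For a closed surface $\Sigma$ of genus at least two, $\Sigma\times\mathbb R$ has a complete finite volume metric of unbounded negative curvature \cite{phan}, and it also has a homotopically trivial involution. We have not been able to remove the hypothesis on closed geodesics (see Remark \ref{short}), so the conjecture remains open for tame manifolds that violate it, if there are any.

\subsection*{Related work}
Borel's theorem appears in \cite{connerraymond}. Besides the locally symmetric case, Avramidi \cite{smith} ruled out homotopically trivial periodic diffeomorphisms of tame aspherical manifolds with residually finite fundamental group and nonzero Euler characteristic, provided the universal cover has an invariant complete metric of bounded geometry and finite covolume. Theorem \ref{main} needs neither residual finiteness nor a condition on the Euler characteristic. For locally symmetric spaces, Theorem \ref{core} is due to Pettet and Souto \cite{pettetsouto}, who showed that maximal periodic flats are not peripheral. In geometric rank one, closed geodesics cannot take over this role: there are examples in \cite{examples} in which every loop is peripheral.

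Several of our tools are adapted from these papers. The use of Smith theory with local coefficients follows \cite{periodic,smith}. Playing the rank of an abelian group against its stabilizers in a low dimensional complex comes from \cite{pettetsouto,periodic}. A complex of parabolic abelian subgroups, their centers at infinity, and the divergence of rays toward these centers all appear in \cite{collapse}. We need centers with an additional invariance property, so we construct them from scratch. The main new ingredient is the descending induction of Section \ref{descent}.

\section{\label{parabolic}Parabolic subgroups and points at infinity}
Let $X$ be the universal cover of $M$. The group $\Gamma$ acts freely on $X$ and is torsionfree. The preimage in $X$ of a set $C\subset M$ is denoted by $\wt C$. For $\gamma\in\Gamma$ put $d_\gamma(x)=d(x,\gamma x)$ and $|\gamma|=\inf d_\gamma$. The element $\gamma$ is \emph{semisimple} if the infimum is attained, and \emph{parabolic} otherwise. A nontrivial semisimple element gives a closed geodesic of length $|\gamma|$.

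For $\xi\in\partial_\infty X$, let $b_\xi$ be its Busemann function, normalized to vanish at a fixed point $x_0$. Let $\varphi^t_\xi:X\ra X$ move every point a distance $t$ toward $\xi$. Put $\angle(\xi,\eta)=\sup_x\angle_x(\xi,\eta)$. At $x$, the derivative of $b_\xi$ along the flow $\varphi^t_\eta$ is $-\cos\angle_x(\xi,\eta)$.

The following facts are standard. See \cite[II.2, II.6, II.9]{bh} for the first three and \cite{bgs} for the last.
\begin{enumerate}
\item[(F1)] The function $d_\gamma$ is convex. The projection to a $\gamma$-invariant closed convex set and the flow toward a $\gamma$-fixed point at infinity are $1$-Lipschitz and commute with $\gamma$. Hence they do not increase $d_\gamma$.
\item[(F2)] If $s\ne1$ is semisimple, the set $\Min(s)$ where $d_s$ is minimal is convex and splits as $U\times\mathbb R$, with $s$ translating the second factor. An isometry commuting with $s$ acts on it by an isometry of $U$ times a translation. Nonzero powers of parabolic elements are parabolic.
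\item[(F3)] The space $(\partial_\infty X,\angle)$ is complete and CAT(1), so a subset of circumradius $<\pi/2$ has a unique circumcenter. If $c$ is a unit speed ray to $\xi$, then $b_\theta(c(t))/t\ra-\cos\angle(\theta,\xi)$.
\item[(F4)] (Margulis lemma.) There are $\mu>0$ and $I\in\mathbb N$ such that, for every $x$, the group generated by $\{\gamma:d_\gamma(x)<\mu\}$ has a nilpotent subgroup of index $\le I$.
\end{enumerate}

\begin{lem}\label{cocompact}
Let $C\subset M$ be compact, $P\subset\Gamma$ finite and $R>0$. The set of $x\in\wt C$ with $d_\gamma(x)\le R$ for all $\gamma\in P$ is compact modulo the centralizer of $P$.
\end{lem}
\begin{proof}
Write $\wt C=\Gamma B$ with $B$ compact. If $gB$ meets the set, then each $g^{-1}\gamma g$ moves a point of $B$ by at most $R$. So there are finitely many possibilities for the tuple $(g^{-1}\gamma g)_{\gamma\in P}$. The elements $g$ giving the same tuple form one coset of the centralizer.
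\end{proof}

Fix a nonempty compact set $C\subset M$. For parabolic $z$, the lemma shows that $d_z$ has a minimum on $\wt C$, and this minimum exceeds $|z|$. Therefore
\begin{equation}\label{Dz}
D_z:=\{x\in X: d_z(x)<\min\nolimits_{\wt C}d_z\}
\end{equation}
is a nonempty convex set disjoint from $\wt C$. \emph{For finitely many commuting parabolic elements $z$, the sets $D_z$ have a common point.} To find one, choose a nonempty closed sublevel set of $d_z$ inside each $D_z$ and project a point to these sets in turn. By (F1), no projection undoes the effect of an earlier one.

\subsection{Centers of abelian subgroups}
For $\delta\ge0$ put
\[
E_\gamma(\delta)=\{x:d_\gamma(x)^2\le|\gamma|^2+\delta\}.
\]
Suppose $s$ is semisimple and commutes with $\gamma$. By (F2), $d_\gamma^2$ and $d_{\gamma s}^2$ differ by a constant on $\Min(s)$. By (F1), each has the same infimum on $\Min(s)$ as on $X$. Hence
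\begin{equation}\label{same}
E_\gamma(\delta)\cap\Min(s)=E_{\gamma s}(\delta)\cap\Min(s).
\end{equation}
Moreover, projection to $\Min(s)$ maps each of $E_\gamma(\delta)$ and $E_{\gamma s}(\delta)$ into itself. Taking $\delta=0$, we see that the semisimple elements of an abelian group $A<\Gamma$ form a subgroup $A_{ss}$.

Let $\mathcal A$ be the set of finitely generated abelian subgroups of $\Gamma$ that contain a parabolic element. For $A\in\mathcal A$ put
\[
e(A)=\rank A-\rank A_{ss}.
\]
Then $1\le e(A)\le n$, and $A\le B$ implies $e(A)\le e(B)$.

\begin{prp}\label{center}
There are points $\xi_A\in\partial_\infty X$, for $A\in\mathcal A$, with these properties.
\begin{enumerate}
\item[(a)] $\xi_{gAg^{-1}}=g\xi_A$ for all $g\in\Gamma$.
\item[(b)] If $A\le B$ and $e(A)=e(B)$, then $\xi_A=\xi_B$.
\item[(c)] There is a point $\theta_A$ such that $b_{\theta_A}$ is invariant under the centralizer of $A$, $\angle(\theta_A,\xi_A)<\pi/2$, and $\angle(\theta_A,\eta)\le\pi/2$ for every $\eta$ fixed by $A$.
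\end{enumerate}
\end{prp}
\begin{proof}
Let $\gamma$ be parabolic. As $\delta\ra0$, the convex sets $E_\gamma(\delta)$ leave every compact subset of $X$. Let $\Theta(\gamma)\subset\partial_\infty X$ be the nonempty set of accumulation points of the projections of a point $x$ to these sets. It does not depend on $x$, since projections are $1$-Lipschitz. If $s$ is semisimple and commutes with $\gamma$, take $x\in\Min(s)$. Its projections to $E_\gamma(\delta)$ and $E_{\gamma s}(\delta)$ lie in $\Min(s)$, so they agree by (\ref{same}). Thus
\begin{equation}\label{twist}
\Theta(\gamma s)=\Theta(\gamma).
\end{equation}

Let $\theta\in\Theta(\gamma)$ be the limit of the projections to sets $E_i=E_\gamma(\delta_i)$. The gradients of $d(\cdot,E_i)$ converge pointwise to the gradient of $b_\theta$, so $d(\cdot,E_i)-d(x_0,E_i)\ra b_\theta$. Hence the centralizer of $\gamma$ preserves $b_\theta$. If $\gamma$ fixes $\eta$, then $\varphi^t_\eta$ maps $E_i$ into itself, so it does not increase $d(\cdot,E_i)$. It therefore does not increase $b_\theta$, which means that $\angle(\theta,\eta)\le\pi/2$.

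For $A\in\mathcal A$, let $\Theta_m(A)$ be the closure, in the cone topology, of the union of the sets $\Theta(\gamma^m)$ over all parabolic $\gamma\in A$. Since $\Theta_{km}(A)\subset\Theta_m(A)$, the set $\Theta(A)=\bigcap_{m\ge1}\Theta_m(A)$ is compact and nonempty. The two properties just proved pass to limits. So for $\theta\in\Theta(A)$, the centralizer of $A$ preserves $b_\theta$, and $\theta$ is within $\pi/2$ of every point fixed by $A$. In particular, $\Theta(A)$ is pointwise fixed by $A$ and has diameter $\le\pi/2$.

Suppose $A\le B$ and $e(A)=e(B)$. Then $AB_{ss}$ has finite index $k$ in $B$. By (\ref{twist}) we have $\Theta_{km}(B)\subset\Theta_m(A)\subset\Theta_m(B)$, so $\Theta(A)=\Theta(B)$.

It remains to show that $\Theta(A)$ has circumradius $<\pi/2$, for then we can let $\xi_A$ be its circumcenter and $\theta_A$ any of its points. This is a known consequence of the diameter bound (compare \cite[Appendix 3]{bgs}), and we recall the argument. At any $x$, the unit vectors pointing to $\Theta(A)$ have pairwise nonnegative inner products. The shortest vector $w$ in their convex hull is a convex combination of at most $n+1$ of them, so $|w|\ge\kappa:=(n+1)^{-1/2}$. The unit vector $w/|w|$ has inner product $\ge\kappa$ with all of them. Thus the convex function $f=\max_{\theta\in\Theta(A)}b_\theta$ has, at every point, a directional derivative $\le-\kappa$. Its minimum on the ball of radius $t$ about $x_0$ is therefore $\le-\kappa t$. The segments from $x_0$ to these minima subconverge to a ray $c$ with $f(c(t))\le-\kappa t$. By (F3), the endpoint of $c$ is within $\arccos\kappa$ of every point of $\Theta(A)$.
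\end{proof}

\subsection{A complex at infinity}
Let $\Delta_r$ be the simplicial complex whose vertices are the pairs $(\xi_A,e(A))$ with $A\in\mathcal A$ and $e(A)\le r$. Its simplices are the sets of vertices that come from chains $A_0\le\dots\le A_k$. By Proposition \ref{center}(b), distinct vertices of a simplex have distinct values of $e$. So
\begin{equation}
\dim\Delta_r\le r-1,\qquad\Delta_0=\emptyset,
\end{equation}
and an element of $\Gamma$ that preserves a simplex fixes it pointwise.

Let $\tau$ be the simplex given by a chain $A_0\le\dots\le A_k$ with $e(A_0)<\dots<e(A_k)$. For $y\in\tau$ with barycentric coordinates $y_0,\dots,y_k$, and for $t\ge0$, define
\begin{equation}
\Phi^t_y=\varphi^{ty_k}_{\xi_{A_k}}\circ\dots\circ\varphi^{ty_0}_{\xi_{A_0}}:X\ra X.
\end{equation}
This is compatible with passing to faces, and $(y,x)\mapsto\Phi^t_y(x)$ is an equivariant homotopy starting at the projection $\Delta_r\times X\ra X$. If $z$ fixes $\tau$, then $\Phi^t_y$ does not increase $d_z$, by (F1).

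\begin{lem}\label{diverge}
Let $B\subset X$ and $C\subset M$ be compact. For all sufficiently large $t$ and all $y\in\tau$, the set $\Phi^t_y(B)$ is disjoint from $\wt C$.
\end{lem}
\begin{proof}
The abelian group $A_k$ fixes every $\xi_{A_j}$, by Proposition \ref{center}(a). So the displacements of a finite generating set of $A_k$ are bounded on the sets $\Phi^t_y(B)$, uniformly in $y$ and $t$. The function $b=\sum_ib_{\theta_{A_i}}$ is invariant under the centralizer of $A_k$. By Lemma \ref{cocompact}, it is uniformly bounded on the sets $\Phi^t_y(B)\cap\wt C$. On the other hand, Proposition \ref{center}(c) shows that the flow toward $\xi_{A_j}$ decreases $b$ at a rate of at least $\cos\angle(\theta_{A_j},\xi_{A_j})>0$. So $b\ra-\infty$ uniformly on $\Phi^t_y(B)$.
\end{proof}

\subsection{Labelling the thin part}
\begin{lem}\label{labels}
Let $C\subset M$ be compact and nonempty. There is a smooth triangulation of $M$, with simplices of diameter $<1$ and compatibly ordered vertices, and an equivariant labelling of all but finitely many orbits of vertices $v$ of $X$ by groups $A_v\in\mathcal A$, such that the following holds. If every vertex of a simplex $\beta=(v_0,\dots,v_k)$ is labelled, then $A_{v_0}\le\dots\le A_{v_k}$, and $\beta\subset D_c$ for some parabolic $c\in A_{v_0}$.
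\end{lem}
\begin{proof}
Put $m=I!$. Choose $\epsilon>0$ so that $\delta=3m2^{n+1}\epsilon$ is smaller than $1$, than $\mu$, than the length of every closed geodesic, and than $d_\gamma(x)$ for all $x\in\wt C$ and $\gamma\ne1$. Start with a smooth triangulation of $M$ whose lifted simplices have diameter $<\epsilon$.

For a simplex $\sigma$ of $X$, let $S_\sigma$ be the finite set of $\gamma\ne1$ with $d_\gamma<\epsilon$ at some vertex of $\sigma$. Since $M$ has finite volume, its $\epsilon$-thick part is compact, so $S_\sigma$ is nonempty for all but finitely many orbits of simplices. Elements of $S_\sigma$ have displacement $<3\epsilon$ on every simplex containing $\sigma$. By (F4), their $m$-th powers generate a nilpotent group $N_\sigma$. It acts freely on $X$, so its Hirsch length, and hence its nilpotency class, is at most $n$.

If $S_\sigma\neq\emptyset$, then some iterated commutator $c_\sigma$ of weight $\le n$ in these generators is nontrivial and central in $N_\sigma$. We choose the $c_\sigma$ equivariantly. The word length of $c_\sigma$ is less than $2^{n+1}$, so $d_{c_\sigma}<\delta$ on every simplex containing $\sigma$. Thus $c_\sigma$ is parabolic and these simplices lie in $D_{c_\sigma}$. If $\sigma\subset\sigma'$, then $N_\sigma\le N_{\sigma'}$, so $c_\sigma$ commutes with $c_{\sigma'}$.

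Now pass to the second barycentric subdivision. A vertex $v$ is a chain $\sigma_0\subset\dots\subset\sigma_j$. If $S_{\sigma_0}\ne\emptyset$, label it by $A_v=\langle c_{\sigma_0},\dots,c_{\sigma_j}\rangle$. A simplex $\beta=(v_0,\dots,v_k)$ is an increasing sequence of such chains, so its labels increase. For any $\sigma$ in the chain $v_0$, the simplex $\beta$ lies in an original simplex containing $\sigma$, and we may take $c=c_\sigma$.
\end{proof}

Let $O_r\subset X$ be the union of the open stars of the labelled vertices $v$ with $e(A_v)\le r$. Send each such $v$ to $(\xi_{A_v},e(A_v))$, discard the other barycentric coordinates, and normalize. This defines an equivariant map
\begin{equation}\label{nu}
\nu_r:O_r\ra\Delta_r.
\end{equation}
The complement of $O_n$ is compact modulo $\Gamma$.

\section{Homotopically trivial $\mathbb Z/p$-actions}
\subsection{Outline of the proof of Theorem \ref{main}}
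Smith theory shows that a homotopically trivial $\mathbb Z/p$-action allows one to push all of $M$ toward infinity, in a homological sense. Such a push lands in $\Delta_n$. We will show that a push into $\Delta_r$ can be adjusted so that it keeps the region where $e\ge r$ far out. Its transpose under Poincar\'e duality is then a push into the complementary region, which maps to $\Delta_{r-1}$. Repeating this, we arrive at a push into the empty set.

\subsection{Compressions}
Fix a field $\F$, an $\F\Gamma$-module $V$, and a nonzero invariant vector $1\in V$. We write $C_*$ for cellular and $S_*$ for singular chains over $\F$. Unadorned tensor products are over $\F$ and carry the diagonal action. Chain maps and chain homotopies are equivariant.

Let $K$ be a finite complex with a map to $M$, and let $\wt K$ be the induced $\Gamma$-cover. A \emph{$V$-map} from $\wt K$ to a $\Gamma$-space $T$ is a chain map
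\[
C_*(\wt K)\ra S_*(T)\otimes V
\]
that sends every vertex to a chain with augmentation $1\in V$. We say that $M$ \emph{compresses into} $T$ if there is a $V$-map $\wt K\ra T$ for every such $K$. The same definition applies to any manifold with fundamental group $\Gamma$.

An equivariant continuous map gives a $V$-map, and $V$-maps can be composed with equivariant continuous maps on either side. Since $C_*(\wt K)$ is a finite free complex, we may use cellular chains on $T$ when $T$ is a $\Gamma$-complex. There is no $V$-map from a nonempty complex to the empty set.

The next two theorems are proved in Sections \ref{descent} and \ref{smith}, respectively.

\begin{thm}\label{nocompress}
Suppose $M$ is orientable. For every $V$, there is a compact set $C\subset M$ such that $M$ does not compress into $X\setminus\wt C$.
\end{thm}

\begin{thm}\label{smiththm}
Let $N$ be an orientable aspherical topological manifold with fundamental group $\Gamma$. Suppose a homeomorphism of $\wt N$ of prime order $p$ commutes with $\Gamma$. Let $V$ be the module of all functions $\Gamma\ra\F_p$, with $1$ the constant function. Then $N$ compresses into $\wt N\setminus\wt C$ for every compact $C\subset N$.
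\end{thm}

\begin{rem}
Trivial coefficients would not suffice in Theorem \ref{smiththm}. Rotating the fibres of a plane bundle over a surface is a homotopically trivial action, but the Euler class can obstruct pushing the zero section off itself. The module $V$ kills such obstructions.
\end{rem}

\subsection{Proof of Theorem \ref{core}}
Homotopies lift to the orientation cover, so we may assume $M$ is orientable. Apply Theorem \ref{nocompress} with $V=\F$. It gives a compact set $C_0$ and a finite complex $K\ra M$ with no $V$-map $\wt K\ra X\setminus\wt C_0$. Then $K\ra M$ is not homotopic to a map into $M\setminus C_0$. Let $C$ be the union of $C_0$ and the image of $K$. \qed

\subsection{Proof of Theorem \ref{main}}
Let $f:N\ra M$ be the given proper map and $f'$ a homotopy inverse.

If (1) fails, then some homeomorphism of prime order commutes with $\Gamma$. After passing to a finite index subgroup, we may assume that $M$ and $N$ are orientable. Let $C\subset M$ be compact and $K\ra M$ a finite complex. Map $K$ to $N$ by $f'$. Theorem \ref{smiththm} gives a $V$-map from $\wt K$ to the complement of the preimage of the compact set $f^{-1}(C)$. Composing with the lift of $f$ gives a $V$-map $\wt K\ra X\setminus\wt C$. This contradicts Theorem \ref{nocompress}.

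For (2), suppose $\psi\in\ker\rho$ has prime order $p$. It has a lift $\wt\psi$ that commutes with $\Gamma$. Then $\wt\psi^p$ is a central element of $\Gamma$, so it is trivial, contradicting (1). Thus $\ker\rho$ is torsionfree, which settles the case of finite groups.

The group $\Isom(N,g)$ is a Lie group acting properly on $N$ \cite{myerssteenrod}, and $\ker\rho$ is an open subgroup. Let $C$ be as in Theorem \ref{core}. If $\ker\rho$ were not compact, it would contain an element $\psi$ moving $f'(C)$ off $f^{-1}(C)$. Since $N$ is aspherical, $\psi$ is homotopic to the identity. Then $f\psi f'$ would be homotopic to the identity and would move $C$ off itself, which is impossible. So $\ker\rho$ is a compact torsionfree Lie group, and is trivial. \qed

\section{\label{smith}Smith theory}
In this section we prove Theorem \ref{smiththm}. Let $m=\dim N$ and $\F=\F_p$. Let $G=\mathbb Z/p$ be generated by the given homeomorphism. Let $\wt F\subset\wt N$ be its fixed point set and $F=\wt F/\Gamma$, a closed subset of $N$. Cohomology of spaces means sheaf cohomology.

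\subsection{Cohomology of the fixed point set}
Let $L$ be an $\F$-vector space. By the localization theorem \cite{borel}, the restriction $H^k_G(\wt N;L)\ra H^k_G(\wt F;L)$ is an isomorphism for large $k$, and the same holds with compact supports. For large $k$ the target is $\bigoplus_iH^i(\wt F;L)$. The source is $L$, and it maps onto the constants in $H^0(\wt F;L)$. So $\wt F$ is acyclic with coefficients in $L$. The Cartan--Leray spectral sequence now shows that
\begin{equation}\label{iso}
H^*(N;L)\cong H^*(F;L)
\end{equation}
for every $\F\Gamma$-module $L$. By the five lemma, this also holds when $L$ is a bounded complex of modules.

With compact supports and coefficients in $\F$, the source is one-dimensional, so $H^*_c(\wt F;\F)$ is one-dimensional. By Alexander duality, the nonempty space $\wt N\setminus\wt F$ has finite dimensional homology.

\subsection{Moving off the fixed point set}
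If $U$ is a finite dimensional $\F\Gamma$-module, then $U\otimes V$ is coinduced from the trivial group, so $H^i(\Gamma;U\otimes V)=0$ for $i>0$. The obstructions to constructing a chain map
\[
S_*(\wt N)\ra S_*(\wt N\setminus\wt F)\otimes V
\]
that sends points to chains with augmentation $1$ lie in the groups $H^{i+1}(\Gamma;U_i\otimes V)$, where $U_i$ is the $i$-th reduced homology of $\wt N\setminus\wt F$. They all vanish, so $N$ compresses into $\wt N\setminus\wt F$.

\subsection{Moving off a compact set}
Let $K\ra N$ be a finite complex, and let $L$ be the bounded complex $C_c^{-*}(\wt K)\otimes V$. Since $C_*(\wt K)$ is finite and free, for every complex $B$ of $\F\Gamma$-modules we have
\[
\Hom_\Gamma(C_*(\wt K),B\otimes V)=B\otimes_\Gamma L.
\]
So for closed $E\subset N$, the homotopy classes of chain maps $C_*(\wt K)\ra S_*(\wt N,\wt N\setminus\wt E)\otimes V$ form the group
\[
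H_0(N,N\setminus E;L)\cong H^m_c(E;L).
\]
The isomorphism is Poincar\'e--Alexander duality with local coefficients \cite[V.9]{bredon}, and it is compatible with restriction to smaller closed sets.

The map $K\ra N$ defines a class $u\in H^m_c(N;L)$. Any two $V$-maps from $\wt K$ to the acyclic space $\wt N$ are homotopic. Therefore $u$ vanishes in $H^m_c(E;L)$ if and only if there is a $V$-map $\wt K\ra\wt N\setminus\wt E$. We have just seen that it vanishes for $E=F$. The commutative square
\[
\begin{array}{ccc}
H^m_c(N;L)&\ra&H^m(N;L)\\
\downarrow&&\downarrow\cong\\
H^m_c(F;L)&\ra&H^m(F;L),
\end{array}
\]
in which the right arrow is (\ref{iso}), shows that $u$ vanishes in $H^m(N;L)$. Hence it vanishes in $H^m(C;L)=H^m_c(C;L)$ for every compact $C$. This proves Theorem \ref{smiththm}. \qed

\section{\label{descent}Proof of Theorem \ref{nocompress}}
Suppose $M$ compresses into $X\setminus\wt C$ for every compact $C$. Then it compresses into $O_n$, and by (\ref{nu}) into $\Delta_n$. Since $\Delta_0$ is empty, the following proposition gives a contradiction.

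\begin{prp}\label{induct}
Let $M$ be orientable and $r\ge1$. If $M$ compresses into $\Delta_r$, then it compresses into $\Delta_{r-1}$.
\end{prp}

Let a nonempty finite complex mapping to $M$ be given, and let $C$ be the closed $2$-neighborhood of its image. Use this $C$ to define the sets $D_z$ in (\ref{Dz}), and take the triangulation and labels of Lemma \ref{labels}. Let $K\subset C$ be the union of the closed dual cells that meet the image. It suffices to find a $V$-map $\wt K\ra\Delta_{r-1}$.

Let $W\subset M$ be a finite subcomplex containing every simplex that meets $C$ or has an unlabelled vertex. Let $Y\subset W$ consist of the simplices of $W$ all of whose vertices $v$ are labelled and satisfy $e(A_v)\ge r$. By Lemma \ref{labels}, $Y$ is disjoint from $C$.

For $A\in\mathcal A$, let $\Delta_r^A$ be the union of the simplices of $\Delta_r$ that are fixed by some parabolic element of $A$. This subcomplex is $A$-invariant and increases with $A$.

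\subsection*{Step 1: Moving into the fixed sets of parabolic elements}
We construct a $V$-map $h:C_*(\wt W)\ra C_*(\Delta_r)\otimes V$ such that
\begin{equation}\label{carried}
h(v_0,\dots,v_k)\in C_*(\Delta_r^{A_{v_k}})\otimes V\qquad\mbox{for every simplex $(v_0,\dots,v_k)$ of }\wt Y.
\end{equation}

The reason this is possible is a vanishing statement. Let $A\le B$ be groups in $\mathcal A$ with $e(A)\ge r$, and put $R=C_*(\Delta_r,\Delta_r^B)\otimes V$. The stabilizer in $A$ of a simplex outside $\Delta_r^B$ contains no parabolic element, so its rank is at most $a-r$, where $a=\rank A$. Thus $R_j$ is a direct sum of modules induced from subgroups $S<A$ of rank $\le a-r$. Poincar\'e duality for $A\cong\mathbb Z^a$ and Shapiro's lemma give
\[
H^i(A;R_j)\cong H_{a-i}(A;R_j)\cong\bigoplus_SH_{a-i}(S;V)=0\qquad\mbox{for }i<r.
\]
Also $R_j=0$ for $j\ge r$. Now $C_*(X)$ is a free resolution of $\F$ over $\F A$. Filtering $R$ by degree, we see that $H_k(\Hom_A(C_*(X),R))$ is built from subquotients of the groups $H^{j-k}(A;R_j)$. Therefore
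\begin{equation}\label{vanish}
H_k(\Hom_A(C_*(X),R))=0\qquad\mbox{for all }k\ge0.
\end{equation}

To use this, we thicken each simplex of $Y$ by a torus. Let $\overline C$ be the quotient of $C_*(\wt Y)$ in which each simplex $\beta=(v_0,\dots,v_k)$ is identified with $g\beta$ for all $g\in A_{v_0}$. This is a chain complex, since passing to a face can only enlarge the first label. The class $[\beta]$ has stabilizer $A_{v_0}$, and the last label $A_{v_k}$ depends only on $[\beta]$. Put $Q=\overline C\otimes C_*(X)$, and consider the chain maps
\[
C_*(\wt Y)\stackrel{\iota}\longrightarrow Q\stackrel{\pi}\longrightarrow C_*(X),\qquad
\iota(v_0,\dots,v_k)=\sum_i[v_0,\dots,v_i]\otimes(v_i,\dots,v_k),
\]
where $\pi$ is given by the augmentation of $\overline C$. The composite $\pi\iota$ is the inclusion.

The free complex $Q$ has a finite filtration whose quotients are shifts of the complexes $\F\Gamma\otimes_{A_{v_0}}C_*(X)$, one for each simplex of $Y$. Each $A_{v_0}$ has a finite free resolution, so $Q$ is homotopy equivalent to a finite free complex. Hence $\pi$ is homotopic to a map $\pi'$ with values in $C_*(\wt W')$, for some finite subcomplex $W'\supset W$. After enlarging $W'$, the map $\pi'\iota$ is homotopic to the inclusion within $C_*(\wt W')$. By hypothesis there is a $V$-map $h_0:C_*(\wt W')\ra C_*(\Delta_r)\otimes V$. Put $f=h_0\pi'$.

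We now deform $f$ so that, for each simplex $\beta$ of $\wt Y$ with last label $B$, it maps $[\beta]\otimes C_*(X)$ into $C_*(\Delta_r^B)\otimes V$. Suppose this holds for simplices of dimension $<k$. Let $\beta$ have dimension $k$, first label $A$ and last label $B$. The last labels of its faces are contained in $B$. So $x\mapsto f([\beta]\otimes x)$ defines a $k$-cycle in $\Hom_A(C_*(X),R)$. By (\ref{vanish}), this cycle is a boundary. Lift a chain bounding it to an $A$-equivariant map with values in $C_*(\Delta_r)\otimes V$. Extend the lift equivariantly over the orbit of $[\beta]\otimes C_*(X)$, and by zero over the other orbits. Changing $f$ by this chain homotopy achieves the condition for $\beta$, and does not affect the other orbits of simplices of dimension $\le k$. After finitely many such changes we have the required $f$.

The map $f\iota$ satisfies (\ref{carried}) and is homotopic to the restriction of $h_0$ to $C_*(\wt Y)$. Extend this homotopy by zero over the remaining simplices of $\wt W$. Changing $h_0$ by it gives $h$.

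\subsection*{Step 2: Pushing $W$ off $C$ while keeping $Y$ off $C$}
We show that the map
\begin{equation}\label{null}
C_*(\wt W,\wt Y)\ra S_*(X,X\setminus\wt C)\otimes V,\qquad\beta\mapsto\beta\otimes1,
\end{equation}
is null-homotopic. Consider the graph of $h$,
\[
G:C_*(\wt W)\ra C_*(\Delta_r\times\wt W)\otimes V,\qquad
G(v_0,\dots,v_k)=\sum_ih(v_0,\dots,v_i)\times(v_i,\dots,v_k).
\]
It is a chain map, supported on a $\Gamma$-cocompact subcomplex $Z\subset\Delta_r\times\wt W$. Let $Z'$ consist of the cells $\tau\times\beta$ of $Z$ for which $\beta\subset\wt Y$ and $\tau\subset\Delta_r^A$, where $A$ is the \emph{first} label of $\beta$. This is a subcomplex, and $G$ maps $C_*(\wt Y)$ into $C_*(Z')\otimes V$ by (\ref{carried}).

Let $q:(Z,Z')\ra(X,X\setminus\wt C)$ be the projection to the second factor. Since $h$ is a $V$-map, $q_*G$ is the map (\ref{null}). So it suffices to homotope $q$, equivariantly and as a map of pairs, to a map with image in $X\setminus\wt C$.

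For each simplex $\beta$ of $\wt Y$, choose a parabolic element $c_\beta$ of its first label with $\beta\subset D_{c_\beta}$. For each cell $\tau\times\beta$ of $Z'$, choose a parabolic element $z_{\tau,\beta}$ of the first label of $\beta$ that fixes $\tau$. Make these choices equivariantly. For a vertex $v$ of $\wt Y$, the elements $c_\beta$ and $z_{\tau,\beta}$ with $v\in\beta$ form a finite subset of $A_v$. They commute, so the corresponding sets $D_z$ have a common point $j(v)$, which we also choose equivariantly. Put $j(v)=v$ for the other vertices of $\wt W$. Extend $j$ over each simplex by iterated geodesic coning, in the order of its vertices. This gives an equivariant map $j:\wt W\ra X$, and by convexity
\[
j(\beta)\subset D_{c_\beta}\cap D_{z_{\tau,\beta}}\qquad\mbox{for every cell $\tau\times\beta$ of }Z'.
\]

The homotopy of $q$ at a point $(y,x)\in Z$ has two stages. First move $x$ to $j(x)$ along a geodesic. On a cell $\tau\times\beta$ of $Z'$, this path stays in the convex set $D_{c_\beta}$. Then follow the path $t\mapsto\Phi^t_y(j(x))$. On the same cell, this path stays in $D_{z_{\tau,\beta}}$, because $z_{\tau,\beta}$ fixes $\tau$. So $Z'$ never meets $\wt C$. Since $Z$ has finitely many orbits of cells, Lemma \ref{diverge} shows that all of $Z$ is outside $\wt C$ for large $t$.

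\subsection*{Step 3: Transposing the push}
Write $\sigma^*$ for the cell dual to a simplex $\sigma$ of $X$, and $[\sigma:\sigma']$ for incidence numbers. Since $M$ is orientable, the dual cells can be oriented equivariantly so that
\[
\partial\sigma^*=\sum_{\sigma'}[\sigma':\sigma]\,\sigma'^*.
\]
Let $\mathcal S$ be the set of simplices $\alpha$ with $\alpha^*\subset\wt K$. These simplices meet $\wt C$, so they lie in $\wt W$ and not in $\wt Y$. The simplices outside $\mathcal S$ form a subcomplex $X'$, which is an equivariant deformation retract of $X\setminus\wt K$. By Step 2, the natural map $C_*(\wt W,\wt Y)\ra C_*(X,X')\otimes V$ has a null-homotopy
\[
H(\sigma)=\sum_{\alpha\in\mathcal S}\alpha\otimes H_{\alpha,\sigma},\qquad H_{\alpha,\sigma}\in V,\quad H_{g\alpha,g\sigma}=gH_{\alpha,\sigma}.
\]
Set $H_{\alpha,\sigma}=0$ if $\sigma$ lies in $\wt Y$ or does not lie in $\wt W$. For $\alpha\in\mathcal S$ and $\sigma\subset\wt W$, the null-homotopy equation reads
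\begin{equation}\label{matrix}
\sum_{\alpha'}[\alpha':\alpha]H_{\alpha',\sigma}+\sum_{\sigma'}[\sigma:\sigma']H_{\alpha,\sigma'}=\delta_{\alpha,\sigma}\cdot1.
\end{equation}

Define maps on the dual cells of $\wt K$ by
\[
H^*(\alpha^*)=\sum_\sigma\sigma^*\otimes H_{\alpha,\sigma},\qquad
h^*(\alpha^*)=\alpha^*\otimes1-\partial H^*(\alpha^*)-H^*(\partial\alpha^*).
\]
The first sum is finite, because $\Gamma$ acts freely on simplices and the pairs with $H_{\alpha,\sigma}\ne0$ fall into finitely many orbits. The chain map $h^*$ is homotopic to the inclusion, so it is a $V$-map from $\wt K$ to $X$.

By (\ref{matrix}), the coefficient of $\sigma^*$ in $h^*(\alpha^*)$ is zero for every $\sigma\subset\wt W$. If $\sigma\not\subset\wt W$, this coefficient is
\[
-\sum_{\sigma'}[\sigma:\sigma']H_{\alpha,\sigma'}.
\]
It can be nonzero only if $\sigma$ has a face $\sigma'$ that lies in $\wt W$ but not in $\wt Y$. All vertices of $\sigma$ are labelled, since $\sigma\not\subset\wt W$. By the definition of $Y$, some vertex $v$ of $\sigma'$ then has $e(A_v)\le r-1$. The closed cell $\sigma^*$ lies in the open star of $v$, and hence in $O_{r-1}$.

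Thus $h^*$ is a $V$-map $\wt K\ra O_{r-1}$. Composing it with $\nu_{r-1}$ gives a $V$-map $\wt K\ra\Delta_{r-1}$. This proves Proposition \ref{induct}, and with it Theorem \ref{nocompress}. \qed

\begin{rem}\label{short}
The lower curvature bound, the finiteness of the volume and the hypothesis on closed geodesics are used only in Lemma \ref{labels}. The first gives the Margulis lemma, the second makes the thick part compact, and the third makes the elements $c_\sigma$ parabolic. If there are arbitrarily short closed geodesics, a label may consist entirely of semisimple elements. Some of these may have axes meeting $\wt C$, so that their sets $D_z$ are empty. For parabolic labels, Proposition \ref{center}(b) lets us ignore such elements. We do not know a substitute for it when the label is semisimple.
\end{rem}

\end{document}
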